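\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}_\phi}
\newcommand{\PF}{\mathcal{L}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\bar\phi}
\newcommand{\kk}{\mathsf{k}}

\begin{document}

\title[Optimal rate in the CLT for the modulus of continuity]{The optimal rate in the central limit theorem for the modulus of continuity of averages on families of piecewise expanding unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

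\begin{abstract}
Let $\mu_t$ be the absolutely continuous invariant probability of a smooth family $f_t$ of piecewise expanding unimodal maps, and let $\R(t)=\int\phi\,d\mu_t$. De Lima and Smania proved a central limit theorem for the Newton quotients of $\R$, for transversal families of mixing maps and Lipschitz observables with positive variance. We show that the error in this theorem is
$$O\big(|\log|h||^{-1/2}\big),$$
provided that the slopes at periodic critical points satisfy a harmonic mean condition. Mixing is not needed, and $\phi$ need only have bounded variation. The rate is attained for an open and dense set of observables. If the slope condition fails at a single parameter, the convergence can be arbitrarily slow. We also prove the central limit theorem with no assumption on transversality, mixing, slopes or variance, and we determine, up to a null set, where $\R$ is Lipschitz on sets of positive measure.
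\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

Suppose that a map $f_t$ depends smoothly on $t\in[a,b]$ and has a physical measure $\mu_t$. The \emph{linear response problem} asks how regular the average
$$\R(t)=\int\phi\,d\mu_t$$
of an observable $\phi$ is. For uniformly hyperbolic systems it is differentiable, and Ruelle \cite{Ru} computed its derivative.

Piecewise expanding unimodal maps behave differently. Under a uniform Lasota--Yorke inequality, Keller \cite{Ke} obtained the modulus of continuity $|h|\log(1/|h|)$. Baladi and Smania \cite{BS1,BS2} found that differentiability is governed by the number
\begin{equation}\label{J}
J_t=\sum_{k=0}^{p_t-1}\frac{v_t(c_k)}{Df_t^k(c_1)}.
\end{equation}
Here $c$ is the critical point, $c_k=c_k(t)=f_t^k(c)$, $v_t=\partial_tf_t$, and $p_t$ is the prime period of $c$, or $\infty$ if $c$ is not periodic. The family is \emph{transversal} if $J_t\ne0$ for every $t$.

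Let $\rho_t$ be the density of $\mu_t$, and put
$$S_t=\rho_t(c_1-),\qquad \chi_t=\int\log|Df_t|\,d\mu_t,\qquad \bp_t=\phi-\R(t),$$
$$\sigma_t^2=\lim_{n\to\infty}\frac1n\int\Big(\sum_{j<n}\bp_t\circ f_t^j\Big)^2d\mu_t,\qquad \Psi(t)=\frac{\sigma_tS_tJ_t}{\sqrt{\chi_t}}.$$
For small $h\neq0$ we write
$$T=\log\frac1{|h|},\qquad Q_h(t)=\frac{\R(t+h)-\R(t)}{h},\qquad X_h(t)=\frac{Q_h(t)}{\Psi(t)\sqrt T},$$
$$F_h(y)=m\{t\in[a,b]\colon t+h\in[a,b]\text{ and }X_h(t)\le y\},$$
where $m$ is normalized Lebesgue measure on $[a,b]$. Let $\Phi$ be the standard normal distribution function.

De Lima and Smania \cite{LS} proved that $F_h\to\Phi$ for transversal $C^2$ families of mixing $C^4$ maps, when $\phi$ is Lipschitz and $\sigma_t>0$ for all $t$. Contreras \cite{Co} proved a law of the iterated logarithm for $Q_h$, also assuming transversality, mixing and positive variance. Both results rest on Schnellmann's almost sure invariance principle for the critical orbit \cite{Sc2}, which has any error exponent larger than $2/5$. We know of no earlier rate for the convergence $F_h\to\Phi$.

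We call a map $f$ \emph{stable} if either $c$ is not periodic, or $c$ has prime period $p$ and
\begin{equation}\label{stable}
\frac1{|Df^p(c-)|}+\frac1{|Df^p(c+)|}<1.
\end{equation}
This is the harmonic mean condition known from the study of W-shaped maps \cite{EG,Li}. The good maps of \cite{BS1}, for which both multipliers exceed $2$ in modulus, are stable. Since $p\ge3$, so is every map with $\inf|Df|>2^{1/3}$.

\begin{theorem}\label{main}
Let $f_t$, $t\in[a,b]$, be a transversal $C^2$ family of stable $C^3$ piecewise expanding unimodal maps. Let $\phi$ have bounded variation and satisfy $\sigma_t>0$ for every $t$. Then there is $C$ such that for all small $h\neq 0$
$$\sup_{y\in\mathbb R}|F_h(y)-\Phi(y)|\le\frac{C}{\sqrt{-\log|h|}}.$$
More precisely, with the number $\beta(\phi)$ defined in Eq. \eqref{beta}, for every $y$
\begin{equation}\label{edge}
\Big|F_h(y)-\Phi(y)+\beta(\phi)\frac{y^2\Phi'(y)}{\sqrt T}\Big|\le C\Big(\frac{\Phi'(y)}{\sqrt T}+\frac{(\log T)^2}{T}\Big).
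\end{equation}
\end{theorem}

The rate cannot be improved.

\begin{cor}\label{sharp}
Fix a family as in Theorem \ref{main}. Among the observables allowed there, those with $\beta(\phi)\ne0$ form an open and dense set in the bounded variation norm. For each of them, $\sqrt T\sup_y|F_h(y)-\Phi(y)|$ stays between two positive constants as $h\to0$.
\end{cor}

Nor can stability be dropped. In fact no rate at all follows from the hypotheses of \cite{LS}.

\begin{theorem}\label{slow}
Let $\varrho(h)>0$ tend to zero as $h\to0^+$. There are a transversal $C^\infty$ family $f_t$, $t\in[0,t_0]$, of mixing $C^\infty$ piecewise expanding unimodal maps, all stable except $f_0$, and a Lipschitz observable with $\sigma_t>0$ for every $t$, such that
$$\limsup_{h\to0^+}\frac{\sup_y|F_h(y)-\Phi(y)|}{\varrho(h)}=\infty.$$
\end{theorem}

The limit theorem itself needs none of the dynamical hypotheses. The next result contains the main theorem of \cite{LS} and its corollary.

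\begin{theorem}\label{general}
Let $f_t$ be any $C^2$ family of $C^3$ piecewise expanding unimodal maps, let $\phi$ have bounded variation, and let $\Omega=\{t\colon\Psi(t)\ne0\}$.
\begin{itemize}
\item[A.] For every measurable $E\subset\Omega$ and every $y$,
$$\lim_{h\to0}m\{t\in E\colon t+h\in[a,b]\text{ and }X_h(t)\le y\}=m(E)\Phi(y).$$
The function $\R$ is not Lipschitz on any subset of $\Omega$ of positive measure.
\item[B.] Up to a null set, $[a,b]\setminus\Omega$ is a countable union of measurable sets on which $\R$ is Lipschitz. Moreover $\R$ is differentiable at almost every $t\notin\Omega$ for which $f_t$ is stable.
\end{itemize}
Consequently $Q_h/\sqrt T$ converges in distribution to $\Psi(t)\mathcal Z$, where $t$ has law $m$ and $\mathcal Z$ is an independent standard normal variable.
\end{theorem}

As in \cite{LS}, we compare $Q_h(t)$ with a Birkhoff sum along the critical orbit, stopped when the derivative reaches $1/|h|$. The error there is $O(\log T)$ on a set of large measure, which is too coarse for Theorem \ref{main}. We bound it at every nonperiodic parameter by an explicit function of the orbit. We then couple the critical orbit with an orbit of one fixed map, and study the stopped sum through the resolvent at $1$ of a twisted transfer operator. Other eigenvalues on the unit circle play no role, and this is why mixing is not needed.

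\section{Families of piecewise expanding unimodal maps}

Fix $c\in(0,1)$. Let $B^r$ be the Banach space of continuous functions on $[0,1]$ that are $C^r$ on $[0,c]$ and on $[c,1]$. A \emph{$C^r$ piecewise expanding unimodal map} is a map $f\colon[0,1]\to[0,1]$ in $B^r$ with $f(0)=f(1)=0$ and $\inf|Df|>1$. Its core $[c_2,c_1]$ is invariant, and $f$ is \emph{mixing} if it is topologically mixing there. Our families are $C^2$ maps $t\mapsto f_t\in B^3$. We fix constants with $1<\lambda\le|Df_t|\le\Lambda$.

We use the following classical facts. Each $f$ has an absolutely continuous invariant probability $\mu=\rho\,dx$, and $\rho$ has bounded variation \cite{LY}. This probability is unique and its support is a finite union of intervals \cite{LiY}. On the support, $\rho$ is bounded away from zero \cite{Ko}.

Functions on $[0,1]$ are extended by zero, and $\|\psi\|$ denotes the total variation on $\mathbb R$. It dominates the norms $|\psi|_1$ and $|\psi|_\infty$. Integrals written without a measure are Lebesgue integrals, and $|A|$ is the Lebesgue measure of $A$. We fix a representative of $\phi$ and a finite measure $\nu$ on $[0,1]$ with $|\phi(x)-\phi(y)|\le\nu([x,y])$. We write $\nu(x,r)=\nu([x-r,x+r])$, so that $\int\nu(x,r)\,dx\le Cr$. The letters $C$, $\gamma>0$ and $\theta\in(0,1)$ denote constants that may change from line to line.

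\begin{definition}
A compact set $\K\subset B^3$ of piecewise expanding unimodal maps is \emph{uniform} if for every $\epsilon>0$ there are $k$ and $\delta>0$ such that
$$\sum_Z\ \sup_{Z\cap I}|Df^k|^{-1}\le\epsilon$$
for all $f\in\K$ and all intervals $I$ with $|I|\le\delta$. The sum is over the maximal open intervals of monotonicity of $f^k$ that meet $I$.
\end{definition}

For $\mathcal U\subset\K\times[0,1]$ and a word $\mathbf i\in\{L,R\}^k$, let $\mathcal U_{\mathbf i}$ be the set of $(f,x)\in\mathcal U$ such that $x,\dots,f^{k-1}(x)$ avoid $c$ and have itinerary $\mathbf i$.

\begin{lemma}\label{complexity}
Stability is an open condition. If $\K$ is a compact set of stable maps and $\epsilon>0$, there are $k$ and $\delta>0$ such that
\begin{equation}\label{words}
\sum_{\mathbf i}\ \sup_{(f,x)\in\mathcal U_{\mathbf i}}|Df^k(x)|^{-1}\le\epsilon\qquad\text{whenever }\operatorname{diam}\mathcal U\le\delta .
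\end{equation}
In particular $\K$ is uniform. A single map is uniform too, and so is a compact set of maps for which $c$ has a fixed finite prime period.
\end{lemma}

\begin{proof}
Put $\vartheta(f,x)=|Df(x)|^{-1}$ for $x\ne c$, and $\vartheta(f,c)=|Df(c-)|^{-1}+|Df(c+)|^{-1}$. The function
$$\Theta_k(f)=\sup_x\prod_{j<k}\vartheta(f,f^j(x))$$
is upper semicontinuous in $f$ and submultiplicative in $k$. If $c$ is not periodic then $\Theta_k\le2\lambda^{-k}$. If $c$ is periodic, the product over one period is the left side of Eq. \eqref{stable}. So $f$ is stable if and only if $\Theta_k(f)<1$ for some $k$. Openness follows, and compactness gives a $k$ with $\sup_\K\Theta_k<\epsilon$.

Near a point $(f,x)$, the itinerary is determined except at the times $j$ with $f^j(x)=c$. On a shrinking neighbourhood of $(f,x)$, the sum in Eq. \eqref{words} is therefore at most $\Theta_k(f)+o(1)$. Take for $\delta$ a Lebesgue number of the resulting cover.

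In the last two cases the lengths $|Z|$ are bounded below for each $k$. For a fixed period, this is because the endpoints of $f^k(Z)$ lie among the uniformly separated points $0,c_0,\dots,c_{p-1}$. A short interval thus meets at most two $Z$, and the sum is at most $2\lambda^{-k}$.
\end{proof}

Let $\PF=\PF_f$ be the transfer operator, $\PF\psi(x)=\sum_{f(y)=x}\psi(y)/|Df(y)|$. Put $\tilde\PF\psi=\PF(\psi/Df)$ and $P\psi=\rho\int\psi$.

\begin{lemma}\label{operators}
Let $\K$ be uniform. For $f,g\in\K$ and $n\ge1$,
\begin{gather}
\|\PF^n\psi\|\le C\theta^n\|\psi\|+C|\psi|_1,\qquad \|\tilde\PF^n\psi\|\le C\theta^n\|\psi\|,\label{LY}\\
|(\PF_g-\PF_f)\psi|_1\le C|f-g|_{B^2}\|\psi\|.\label{weak}
\end{gather}
The operator $1-\PF$ is invertible on the functions of bounded variation with zero mean, and $G=G_f=(1-\PF)^{-1}(1-P)$ satisfies
\begin{equation}\label{G}
\|G\psi\|\le C\|\psi\|,\qquad |G\psi|_1\le C\big(n|\psi|_1+\theta^n\|\psi\|\big).
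\end{equation}
\end{lemma}

\begin{proof}
The variation of $\log|Df^k|$ on $Z$ is bounded independently of $k$. Hence
$$\|\PF^k(\psi\one_{Z\cap I})\|\le C_0\sup_{Z\cap I}|Df^k|^{-1}\Big(2\operatorname{var}_I\psi+|I|^{-1}\int_I|\psi|\Big),$$
and the same holds for $\tilde\PF^k$. Take $\epsilon=1/(4C_0)$ and sum over $Z$ and over a partition into short intervals $I$. This gives $\|\PF^k\psi\|\le\frac12\|\psi\|+C|\psi|_1$, and likewise for $\tilde\PF^k$. Iterating, and using $|\tilde\PF^n\psi|_1\le\lambda^{-n}|\psi|_1$, we get Eq. \eqref{LY}.

For $U\in C^1$, integration by parts gives
\begin{equation}\label{parts}
\int U'\,(\PF_g-\PF_f)\psi=-\int(U\circ g-U\circ f)\,d\Big(\frac{\psi}{Df}\Big)+\int U'\circ g\,\Big(1-\frac{Dg}{Df}\Big)\psi,
\end{equation}
which implies Eq. \eqref{weak}.

By Eq. \eqref{LY}, the essential spectral radius of $\PF$ is less than one \cite{He}. So $1-\PF$ is Fredholm of index zero on functions of zero mean, and it is injective there because $\mu$ is unique. If the inverses were not uniformly bounded, there would be $f_n\to f$ and $\psi_n$ of zero mean with $\|\psi_n\|=1$ and $\|(1-\PF_{f_n})\psi_n\|\to0$. Then $\liminf|\psi_n|_1>0$ by Eq. \eqref{LY}. By Helly's theorem and Eq. \eqref{weak}, a subsequence would converge in $L^1$ to a nonzero fixed point of $\PF_f$ with zero mean, which is impossible. The last bound follows from Eq. \eqref{LY} and
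\begin{equation}\label{Gn}
G=\sum_{i<n}\PF^i(1-P)+G\PF^n.\qedhere
\end{equation}
\end{proof}

Summation by parts gives
\begin{equation}\label{cesaro}
\sum_{i<n}\Big(1-\frac in\Big)\PF^i(1-P)=G-\frac1n(\PF-\PF^{n+1})G^2\longrightarrow G .
\end{equation}
With $H=G\PF$ and $\ell=\log|Df|$, it follows that the limit defining $\sigma^2$ exists and is given by the first of the formulas
\begin{equation}\label{cumulants}
\begin{aligned}
\sigma^2&=\int\bp^2\rho+2\int\bp H(\bp\rho),\\
\tau&=\int\bp\ell\rho+\int\bp H(\ell\rho)+\int\ell H(\bp\rho),\\
\kappa&=\int\bp^3\rho+3\int\bp^2H(\bp\rho)+3\int\bp H(\bp^2\rho)+6\int\bp H\big(\bp H(\bp\rho)\big).
\end{aligned}
\end{equation}
The other two are definitions. When $\sigma_t>0$ for all $t$ we set
\begin{equation}\label{beta}
\beta_t=\frac{\chi_t\kappa_t-3\sigma_t^2\tau_t}{6\sigma_t^3\sqrt{\chi_t}},\qquad\beta(\phi)=\int\beta_t\,dm(t).
\end{equation}

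\begin{lemma}\label{holder}
On a uniform set, $\int\phi\,d\mu$, $\chi$, $\sigma^2$, $\tau$ and $\kappa$ are H\"older functions of $f$.
\end{lemma}

\begin{proof}
Consider the families $\psi_f$ that are bounded in $\|\cdot\|$ and H\"older in $L^1$. The identity
\begin{equation}\label{resolvent}
\rho_g-\rho_f=G_g(\PF_g-\PF_f)\rho_f,
\end{equation}
with Eqs. \eqref{weak} and \eqref{G}, shows that $\rho_f$ is such a family. The class is closed under products and under $\PF_f$. It is closed under $G_f$ too, because $\eta_f=G_f\psi_f$ satisfies
$$\eta_f-\eta_g=G_f\big((1-P_f)\psi_f-(1-P_g)\psi_g+(\PF_f-\PF_g)\eta_g\big).\qedhere$$
\end{proof}

The following description of $\rho$ is essentially Baladi's \cite{Ba}. We need it with uniform constants and without mixing.

\begin{lemma}\label{density}
On a uniform set, $C^{-1}\le S\le C$ and
$$d\Big(\frac\rho{Df}\Big)=-\sum_{k=0}^{p-1}s_k\delta_{c_k}+\rho^*\,dx,\qquad s_k=\frac{S}{Df^k(c_1)},\qquad\|\rho^*\|\le C.$$
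The density $\rho$ has jumps only at the points $c_k$, $k\ge1$.
\end{lemma}

\begin{proof}
Let $\eta=d(\rho/Df)$. Integration by parts in $\rho=\PF\rho$ gives $d\rho=f_*\eta$. Also $S=\rho(c-)/|Df(c-)|+\rho(c+)/|Df(c+)|\le C$. By the product rule,
$$\eta=\frac{\one_{x\ne c}}{Df}\,f_*\eta-S\delta_c-\psi\,dx,\qquad\psi=\frac{\rho\,D^2f}{(Df)^2}.$$
The first term is a contraction applied to $\eta$. Iterating it gives the formula, with
$$\rho^*=-\psi-\frac1{Df}\sum_{k\ge0}\tilde\PF^k\PF\psi .$$
So $\|\rho^*\|\le C$ by Eq. \eqref{LY}, and $|\rho^*|\le C\rho$ because $|\psi|\le C\rho$. Now $d\rho=f_*\eta$ locates the jumps and yields $\rho(x)\le CS+C\int_0^x\rho$. Gronwall's inequality gives $1\le\sup\rho\le CS$.
\end{proof}

\begin{lemma}\label{coboundary}
If $\sigma=0$, then $\bp=\Xi\circ f-\Xi$ almost everywhere on the support of $\mu$, with $\Xi$ bounded.
\end{lemma}

\begin{proof}
By Eq. \eqref{cesaro}, $H(\bp\rho)$ vanishes off the support. So it equals $\Xi\rho$ with $\Xi$ bounded. Since $\PF((\bp+\Xi)\rho)=\Xi\rho$, we have $\int(\bp+\Xi-\Xi\circ f)^2d\mu=\sigma^2$.
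\end{proof}

\section{Stable transversal families}

In this section $f_t$ is a transversal family of stable maps. Let $\p_n$ be the set of components of $\{t\colon c_j(t)\ne c\text{ for }1\le j<n\}$. On each $\omega\in\p_n$ the function $c_n$ is $C^2$ up to the boundary, and
\begin{equation}\label{deriv}
c_n'(t)=Df_t^{n-1}(c_1)\,J_{t,n},\qquad J_{t,n}=\sum_{k<n}\frac{v_t(c_k)}{Df_t^k(c_1)}.
\end{equation}

\begin{lemma}\label{distortion}
Each $\p_n$ covers all but finitely many parameters. There is $j_0$ such that for $n\ge j_0$ and $t,s\in\omega\in\p_n$,
\begin{gather*}
C^{-1}\le|J_{t,n}|\le C,\qquad|\omega|\le C\lambda^{-n},\qquad|c_j(\omega)|\le C\lambda^{j-n}\quad(j\le n),\\
|c_n''|\le C|c_n'|^2,\qquad|Df_t^{n-1}(c_1(t))|\le C|Df_s^{n-1}(c_1(s))|.
\end{gather*}
In particular $|J_t|\ge C^{-1}$ whenever $p_t=\infty$.
\end{lemma}

\begin{proof}
Suppose that $c$ has period $p$ at $t_*$, with one-sided multipliers $A>1$ and $-B<-1$. The interval
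$$\Big[1-\frac{A}{B(A-1)},\ \frac A{A-1}\Big]$$
lies in $(0,\infty)$ by Eq. \eqref{stable}. It contains $1$ and is invariant under $x\mapsto1+x/A$ and $x\mapsto1-x/B$. So every finite or infinite sum of the form
\begin{equation}\label{series}
J_{t_*}\Big(1+\frac1{A_1}+\frac1{A_1A_2}+\cdots\Big),\qquad A_i\in\{A,-B\},
\end{equation}
is nonzero.

If $\omega\in\p_n$, $t_*\in\overline\omega$ and $c_n(t_*)=c$, then $J_{t,n}$ tends to such a sum as $t\to t_*$ in $\omega$. The zeros of $c_n-c$ in $\overline\omega$ are therefore isolated, and the first claim follows by induction.

Suppose next that $J_{t_i,n_i}\to0$ with $n_i\to\infty$. Along a subsequence, $t_i\to t_*$ and each symbol of the critical itinerary is eventually constant. Then $J_{t_i,n_i}$ tends to $J_{t_*}$ or to a sum as in Eq. \eqref{series}, a contradiction. This bounds $|J_{t,n}|$ from below, and the upper bound is clear.

By Eq. \eqref{deriv}, $|c_n'|\ge\lambda^n/C$ and $|c_j'/c_n'|\le C\lambda^{j-n}$. This gives the bounds on lengths, and hence the last inequality. Finally $c_{j+1}''=Df_t(c_j)c_j''+O(|Df_t^{j-1}(c_1)|^2)$, so
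$$|c_n''|\le C|Df_t^{n-1}(c_1)|\sum_{j=1}^n|Df_t^{j-1}(c_1)|\le C|c_n'|^2.\qedhere$$
\end{proof}

For $\omega\in\p_n$ with $n\ge j_0$, put $M_\omega=1/|c_n(\omega)|\geq 1$. Let $\zeta_\omega$ be the density of $c_n(t)$ when $t$ is uniformly distributed in $\omega$. By Lemma \ref{distortion}, $\log\zeta_\omega$ is $C$-Lipschitz on $c_n(\omega)$, so $\|\zeta_\omega\|\le CM_\omega$.

\begin{lemma}\label{growth}
For $n\ge j_0$ and measurable $A\subset[0,1]$,
$$\sum_{\omega\in\p_n}m(\omega)M_\omega\le C,\qquad m\{t\colon c_n(t)\in A\}\le C|A|.$$
\end{lemma}

\begin{proof}
It suffices to bound $Z_n=\sum_{\omega\in\p_n}\sup_\omega|c_n'|^{-1}$. Take $\epsilon,k,\delta$ as in Eq. \eqref{words}. Cut each $\omega\in\p_n$ into at most $1+C|c_n(\omega)|/\delta$ intervals on which $(f_t,c_n(t))$ ranges over a set of diameter at most $\delta$. The functions $c_{n+j}$ are monotone on the elements of $\p_{n+j}$. So distinct elements of $\p_{n+k}$ in $\omega$ give distinct itineraries to $c_n,\dots,c_{n+k-1}$. Also $|c_{n+k}'|\ge C^{-1}|Df_t^k(c_n)||c_n'|$. By bounded distortion,
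$$Z_{n+k}\le C\epsilon\sum_{\omega\in\p_n}\sup_\omega|c_n'|^{-1}\Big(1+\frac{C|c_n(\omega)|}\delta\Big)\le C\epsilon Z_n+\frac{C\epsilon}\delta,$$
with $C$ independent of $\epsilon$. Choose $\epsilon$ so that $C\epsilon<1$.
\end{proof}

\section{Decomposition of the Newton quotient}

Here we state the five propositions from which Theorem \ref{main} follows. Their proofs are in Sections \ref{sec_coupling}--\ref{sec_stopped}. Indicators of intervals are oriented, so that $\one_{[x,y]}=-\one_{[y,x]}$.

\begin{proposition}\label{decomposition}
Let $f_t$ be any family, and let $f=f_t$ and $g=f_{t+h}$ belong to a uniform set. Put $u(\psi)=\int\phi\,G_g\psi$. Then
$$\R(t+h)-\R(t)=\sum_{k=0}^{p_t-1}s_k\,u\big(\one_{[c_{k+1},g(c_k)]}\big)+O(h),$$
where $s_k$ and $c_k$ refer to $f$.
\end{proposition}

In the terminology of \cite{LS}, the sum is the \emph{wild part} and the remainder is the \emph{tame part}. For $K>0$ and $d\ge1$ define
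$$e_d(x)=e_d^K(x)=d\,\one_{\{|x-c|\le K\lambda^{-d}\}}+\nu(x,K\lambda^{-d}).$$
These functions satisfy
\begin{equation}\label{ed}
0\le e_d\le Cd,\qquad\int e_d\le Cd\lambda^{-d}.
\end{equation}

\begin{proposition}\label{wild}
Let $f_t$ be a family of stable maps and let $K_0>0$. There are $K$ and $C$ with the following property. If $h$ is small, $p_t=\infty$ and $\big|\log|Df_t^{N-1}(c_1)|-T\big|\le K_0$, then
$$\Big|Q_h(t)-S_tJ_t\sum_{j=1}^{N-1}\bp_t(c_j)\Big|\le C\Big(1+\sum_{j=1}^{N-1}e^K_{N-j}(c_j)\Big).$$
\end{proposition}

For the remaining statements we assume the hypotheses of Theorem \ref{main}. The first one replaces the critical orbit by an orbit of a fixed map.

\begin{proposition}\label{coupling}
Let $q\ge j_0$, $s\in\omega\in\p_q$ and $n\ge1$. There is a random pair $(t,x)$, with $t$ uniform in $\omega$ and $x$ of density $\zeta_\omega$, that has the following properties. Outside an event of probability at most $CM_\omega n\lambda^{-q}$, the points $c_{q+j}(t)$ and $f_s^j(x)$ lie on the same side of $c$ and at distance at most $C\lambda^{-q}$, for all $0\le j<n$. Moreover
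\begin{equation}\label{phiclose}
\mathbb E\sum_{j<n}\big|\phi(c_{q+j}(t))-\phi(f_s^j(x))\big|\le CM_\omega n^2\lambda^{-q}.
\end{equation}
\end{proposition}

We will use this with $q$ of order $\log T$. The first $q$ terms of the Birkhoff sum could then contribute $(\log T)/\sqrt T$ to the error. The next result shows that they cancel on average.

\begin{proposition}\label{initial}
If $W$ is a H\"older function on $[a,b]$, then
$$\sup_n\Big|\int W(t)\sum_{j=1}^n\bp_t(c_j(t))\,dm(t)\Big|<\infty.$$
\end{proposition}

Finally, fix $f=f_s$, and let $\Sigma_n=\sum_{j<n}\bp\circ f^j$ and $\ell_n=\sum_{j<n}\ell\circ f^j$. For a real number $T\geq 0$ put
$$N_T=\max\{n\colon\ell_n\le T\},\qquad Y_T=\Sigma_{N_T},\qquad \E_T=1+\sum_{d=1}^{N_T}e^K_d\circ f^{N_T-d},$$
and $V_T=T\sigma^2/\chi$.

\begin{proposition}\label{stopped}
Fix $K>0$. Let $\PP=\zeta\,dx$ be a probability with $\|\zeta\|\le M$. For large $T$, uniformly in $s$, $\zeta$ and $y$, and for both signs,
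$$\PP\big(Y_T\pm K\E_T\le y\sqrt{V_T}\big)=\Phi(y)-\beta_s\frac{y^2\Phi'(y)}{\sqrt T}+O\Big(\frac{M\Phi'(y)}{\sqrt T}+\frac MT\Big).$$
\end{proposition}

\section{Proof of the Berry--Esseen estimate}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove Eq. \eqref{edge} for $|y|\le\log T$, since the remaining $y$ then follow by monotonicity. By Lemma \ref{holder}, $\R$, $W=\sqrt\chi/\sigma$ and $1/W$ are H\"older with some exponent $\gamma\le1$. Let $q$ be the least integer with $\lambda^{-\gamma q}\le T^{-5}$, so $q=O(\log T)$. Let $n=\lceil T/\log\lambda\rceil+1$. We use Proposition \ref{wild} with a large $K_0$ that depends only on the family.

\emph{Step 1: an exceptional set.} Let $\mathcal B$ be the set of $t$ such that $p_t<\infty$, or $t+h\notin[a,b]$, or
$$\sum_{j=1}^{N-q}e_{N-j}(c_j(t))>1+j_0\,\nu([0,1])\quad\text{for some }N\le q+n.$$
We claim that $m(\mathcal B)\le C/T$. By Lemma \ref{growth} and Eq. \eqref{ed}, the terms with $j\ge j_0$, summed over all $N$, have integral at most $CTq\lambda^{-q}$. Markov's inequality takes care of them. A term with $j<j_0$ is at most $\nu([0,1])$ unless $|c_j-c|\le K\lambda^{-q}$. In that case $|c_{jj_0}-c|\le C\lambda^{-q}$, and this happens with measure at most $C\lambda^{-q}$. The claim follows.

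\emph{Step 2: reduction to a fixed map.} Fix $s\in\omega\in\p_q$, and put
$$A(t)=\sum_{j=1}^{q-1}\bp_t(c_j(t)),\qquad B(s)=1+\sum_{j=1}^{q-1}\nu(c_j(s),C\lambda^{j-q}).$$
Both are $O(q)$. Lemma \ref{distortion} gives $|A(t)-A(s)|\le CB(s)$ for $t\in\omega$, and Lemma \ref{growth} gives $\int B\,dm\le C$. Let
$$T'=T-\log|Df_s^{q-1}(c_1(s))|=T-O(q).$$

Take $(t,x)$ from Proposition \ref{coupling}. Outside an event of probability at most $CM_\omega/T$, the two orbits are close in the sense stated there, and the sum in Eq. \eqref{phiclose} is at most $1$. Assume this, assume $t\notin\mathcal B$, and put $N=q+N_{T'}(x)$.

The sums of $\log|Df|$ along the two orbits differ by $O(n\lambda^{-q})$. With Lemma \ref{distortion}, this gives $\log|Df_t^{N-1}(c_1(t))|=T+O(1)$, so Proposition \ref{wild} applies. Its error terms with $j\le N-q$ have bounded sum, since $t\notin\mathcal B$. For $d=N-j<q$, the point $c_j(t)$ is within $C\lambda^{-d}$ of $f_s^{N_{T'}-d}(x)$, so $e_d^K(c_j(t))\le e_d^{K+C}(f_s^{N_{T'}-d}(x))$. Since $|S_tJ_t|\ge C^{-1}$, after enlarging $K$ we get
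$$\Big|\frac{Q_h(t)}{S_tJ_t}-A(s)-Y_{T'}(x)\Big|\le K\big(B(s)+\E_{T'}(x)\big).$$

\emph{Step 3: the distribution on $\omega$.} The inequality $X_h(t)\le y$ says that $Q_h(t)/(S_tJ_t)\le y\sqrt T/W(t)$. The right side differs from $y\sqrt T/W(s)$ by at most $1$. So, up to an error $CM_\omega/T+m(\mathcal B\mid\omega)$, the conditional measure $m(X_h\le y\mid\omega)$ lies between the two numbers
$$\PP\big(Y_{T'}\mp K\E_{T'}\le y_\pm\sqrt{V_{T'}}\big),\qquad y_\pm=\sqrt{\frac T{T'}}\Big(y-W(s)\frac{A(s)\mp(K+1)B(s)}{\sqrt T}\Big),$$
where $\PP=\zeta_\omega\,dx$. We have $y_\pm-y=O(q/\sqrt T)$, and more precisely
$$y_\pm=y-\frac{W(s)A(s)+O(B(s))}{\sqrt T}+O\Big(\frac{(1+|y|)q}T\Big).$$
Apply Proposition \ref{stopped}. Expand $\Phi$ to second order at $y$, and use that $\Phi'(y)$ and $y^2\Phi'(y)$ are bounded and Lipschitz. The result is
\begin{align*}
m(X_h\le y\mid\omega)=\Phi(y)&-\frac{\Phi'(y)}{\sqrt T}\Big(\beta_sy^2+W(s)A(s)+O\big(M_\omega+B(s)\big)\Big)\\
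&+O\Big(\frac{M_\omega q^2}T+m(\mathcal B\mid\omega)\Big).
\end{align*}

This holds for every $s\in\omega$. Integrate over $s\in\omega$ with respect to $m$, and sum over $\omega\in\p_q$. The quantities $\sum m(\omega)M_\omega$, $\int B\,dm$ and $\int WA\,dm$ are bounded, the last by Proposition \ref{initial}. We obtain Eq. \eqref{edge}.
\end{proof}

\section{Following the critical orbit with a fixed map}\label{sec_coupling}

Comparisons between parameter and phase space go back, in this setting, to Schnellmann \cite{Sc1,Sc2}, and shadowing is used in \cite{Co}. We need a version whose Jacobian is close to one.

\begin{proof}[Proof of Proposition \ref{coupling}]
Since $M_\omega\ge1$, we may assume that $n\lambda^{-q}$ is small. Let $f=f_s$ and $\eta=C_1|\omega|$, with $C_1$ large. Let $X$ be the set of $x\in c_q(\omega)$ at distance more than $\eta$ from $\partial c_q(\omega)$ and such that $|f^j(x)-c|>\eta$ for $0\le j<n$. Since $|\PF^j\zeta_\omega|_\infty\le CM_\omega$, we have $\int_X\zeta_\omega\ge1-CM_\omega n\lambda^{-q}$.

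For $x\in X$ and $t\in\overline\omega$, put $x_n=f^n(x)$. Going backwards, let $x_j=x_j(t,x)$ be the $f_t$-preimage of $x_{j+1}$ on the same side of $c$ as $f^j(x)$. If $C_1$ is large, the $f_t$-image of the $\eta$-neighbourhood of $f^j(x)$ in $[0,1]$ contains that of $f^{j+1}(x)$. So $x_j$ exists and $|x_j-f^j(x)|\le\eta$. Differentiating,
$$|\partial_tx_0|\le C,\qquad\partial_xx_0=\frac{Df^n(x)}{Df_t^n(x_0)}=e^{O(n\lambda^{-q})}.$$

The function $t\mapsto c_q(t)-x_0(t,x)$ changes sign on $\overline\omega$, and its derivative is $c_q'(t)(1+O(\lambda^{-q}))$. So it has a unique zero $\mathbf t(x)$, and $c_{q+j}(\mathbf t(x))=x_j$ for $0\le j\le n$. The map $\mathbf t$ is injective, because $\mathbf t(x)$ determines both the itinerary of $x$ and the point $f^n(x)$. By the implicit function theorem and $|c_q(\mathbf t(x))-x|\le\eta$,
$$\frac{|\mathbf t'(x)|}{|\omega|}=\frac{|\partial_xx_0|}{|\omega|\,|c_q'-\partial_tx_0|}=\zeta_\omega(x)\,e^{O(n\lambda^{-q})}.$$

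Put the measure $e^{-Cn\lambda^{-q}}\one_X\zeta_\omega\,dx$ on the graph of $\mathbf t$. Its marginals are dominated by the two required laws, so it extends to a coupling of them. This proves the first assertion. On the graph, the sum in Eq. \eqref{phiclose} is at most $\sum_{j<n}\nu(f^j(x),\eta)$, which has expectation at most $CM_\omega n\eta$. Off the graph it is $O(n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{initial}]
Let $q\ge j_0$, and let $\alpha_j\in[0,1]$ vanish unless $q<j<4q$. Choose a point $s\in\omega$ for each $\omega\in\p_q$. By Eq. \eqref{phiclose} and Lemmas \ref{holder} and \ref{growth},
$$\int W\sum_j\alpha_j\bp_t(c_j)\,dm=\sum_\omega m(\omega)W(s)\sum_j\alpha_j\int\phi\,\PF_{f_s}^{j-q}(1-P_{f_s})\zeta_\omega+O(\theta^q).$$
Write $1-P=(1-\PF)^2G^2$ and sum by parts twice. Since $\|\PF^iG^2\zeta_\omega\|\le CM_\omega$, the left side is at most
\begin{equation}\label{block}
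C\sum_j|\alpha_{j+1}-2\alpha_j+\alpha_{j-1}|+C\theta^q
\end{equation}
in absolute value.

Let $\alpha^{(k)}_j$ be $1$ for $j\le2^k$, $0$ for $j\ge2^{k+1}$, and affine in between. For the weights $\alpha^{(k+1)}-\alpha^{(k)}$ and $q=2^k$, the bound \eqref{block} is $O(2^{-k})$, which is summable. If $2^{k+1}\le n<2^{k+2}$, the bound for the weights $\one_{j\le n}-\alpha^{(k)}$ is $O(1)$. A fixed $\alpha^{(k_0)}$ also contributes $O(1)$. Adding these up proves the proposition.
\end{proof}

\section{Estimates for the tame and the wild parts}

\begin{proof}[Proof of Proposition \ref{decomposition}]
Insert Lemma \ref{density} into Eq. \eqref{parts} with $\psi=\rho_f$. For the absolutely continuous term, write $U\circ g-U\circ f=\int_t^{t+h}(U'\circ f_s)\,v_s\,ds$. We obtain
$$(\PF_g-\PF_f)\rho_f=\sum_ks_k\one_{[c_{k+1},g(c_k)]}-\int_t^{t+h}\PF_{f_s}(\rho^*v_s)\,ds+\PF_g\Big(\Big(1-\frac{Dg}{Df}\Big)\rho_f\Big).$$
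The last two terms have variation $O(h)$. Now apply Eqs. \eqref{resolvent} and \eqref{G}.
\end{proof}

Two properties of $u$ will be used repeatedly. By Eqs. \eqref{Gn} and \eqref{G}, for $i\ge1$,
\begin{equation}\label{u}
u(\psi)=u(\PF_g\psi)+\int\bp_{t+h}\,\psi,\qquad|u(\psi)|\le C\big(i|\psi|_1+\theta^i\|\psi\|\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{wild}]
Note that $N$ is comparable to $T$, and that $|h||Df^{j-1}(c_1)|\le C\lambda^{j-N}$ for $1\le j\le N$. Let $n$ be the first $j\in[1,N-1]$ with $|c_j-c|\le K\lambda^{j-N}$, or $n=N$ if there is none. Put $D=N-n$ and $\E=1+\sum_{j=1}^{N-1}e_{N-j}(c_j)$, so that $D\le\E$. Let $I_k$ be the oriented interval $[c_{k+1},g(c_k)]$. Its signed length is $hv_t(c_k)+O(h^2)$. We claim that for every $k\ge0$
\begin{equation}\label{oneint}
u(\one_{I_k})=hv_t(c_k)\sum_{j=1}^{N-1}\bp_t(c_j)+O\big(|h|(k+\E)\big).
\end{equation}
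Multiplying by $s_k=O(\lambda^{-k})$ and summing then proves the proposition, because $\sum_ks_kv_t(c_k)=S_tJ_t$.

If $k\ge n$, then $N\le k+D$. By Eq. \eqref{u}, both the left side and the main term of Eq. \eqref{oneint} are $O(|h|N)$, and the claim holds.

Let $k<n$. For $x\in I_k$ and $j>k$, put $x_j=g^{j-k-1}(x)$ and $\delta_j=|x_j-c_j|$. Let $j\le n$, and suppose that $x_i$ and $c_i$ are on the same side of $c$ for $k<i<j$. For these $i$,
$$\lambda\delta_i-C|h|\le\delta_{i+1}\le(|Df(c_i)|+C\delta_i)\delta_i+C|h|.$$
The first inequality gives $\delta_i\le\lambda^{i-j}+C|h|$, so $\sum_{k<i<j}\delta_i\le C$. The second then gives
$$\delta_j\le C|h|\sum_{k<i\le j}|Df^{j-i}(c_i)|\le C|h||Df^{j-1}(c_1)|\le C_1\lambda^{j-N},$$
with $C_1$ independent of $K$. Take $K=C_1$. If $j<n$, then $x_j$ and $c_j$ are again on the same side of $c$. By induction these bounds hold up to $j=n$.

Hence $g^{n-k-1}$ is a diffeomorphism on $I_k$. Its derivative is comparable in modulus to $|Df^{n-k-1}(c_{k+1})|\ge C^{-1}\Lambda^{-D-k}/|h|$. So $\psi=\PF_g^{n-k-1}\one_{I_k}$ satisfies $\|\psi\|\le C\Lambda^{D+k}|h|$ and $|\psi|_1\le C|h|$. By Eq. \eqref{u},
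$$u(\one_{I_k})=\sum_{j=k+1}^{n-1}\int_{I_k}\bp_{t+h}(x_j)\,dx+O\big(|h|(1+D+k)\big).$$
We have $|\phi(x_j)-\phi(c_j)|\le\nu(c_j,K\lambda^{j-N})$, and $N|\R(t+h)-\R(t)|\le C$ by Lemma \ref{holder}. Adding the $k+D$ missing terms of the sum gives Eq. \eqref{oneint}.
\end{proof}

\section{Estimates for stopped Birkhoff sums}\label{sec_stopped}

In this section we prove Proposition \ref{stopped}. We use the Nagaev--Guivarc'h method, which Rousseau-Egele \cite{RE} applied to interval maps, in a renewal form. Since we smooth in both the value of the sum and the time, only small frequencies appear. So no nonlattice condition is needed.

For complex $z,w$ let $\PF_{z,w}\psi=\PF(e^{z\bp-w\ell}\psi)$. The operator $1-\PF+P$ has inverse $G+P$. Hence $\mathcal G_{z,w}=(1-\PF_{z,w}+P)^{-1}$ is holomorphic and bounded on a polydisc about the origin, uniformly in $s$. Put $\Delta(z,w)=1-\int\mathcal G_{z,w}\rho$. When $\Delta\ne0$, the function
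\begin{equation}\label{solution}
\psi_{z,w}=\mathcal G_{z,w}\zeta+\Delta^{-1}\Big(\int\mathcal G_{z,w}\zeta\Big)\mathcal G_{z,w}\rho
\end{equation}
solves $(1-\PF_{z,w})\psi_{z,w}=\zeta$.

With $\mathsf e=e^{z\bp-w\ell}-1$, the Neumann series for $\mathcal G_{z,w}$ gives
$$-\Delta=\int\mathsf e\rho+\int\mathsf e\,(H+P)(\mathsf e\rho)+\int\mathsf e\,(H+P)\big(\mathsf e\,(H+P)(\mathsf e\rho)\big)+\cdots.$$
Using $\int\bp\rho=0$ and Eq. \eqref{cumulants}, we find
$$\Delta=\chi w-\frac{\sigma^2}2z^2-\frac\kappa6z^3+\tau zw+O(|w|^2+|z|^2|w|+|z|^4).$$
Since $\chi\ge\log\lambda$, on a smaller polydisc $\Delta$ is $w-w_0(z)$ times a holomorphic function bounded away from zero, where
\begin{equation}\label{w0}
w_0(z)=\frac{\sigma^2}{2\chi}z^2+\beta_s\Big(\frac{\sigma^2}\chi\Big)^{3/2}z^3+O(z^4).
\end{equation}
In particular $\operatorname{Re}w_0(i\xi)\le-\gamma\xi^2$ for small real $\xi$. By Eq. \eqref{solution}, for measurable $A\subset[0,1]$,
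\begin{equation}\label{pole}
\int_A\psi_{z,w}=\frac{r_A(z)}{w-w_0(z)}+\tilde r_A(z,w),\qquad r_A(0)=\frac{\mu(A)}\chi .
\end{equation}
Here $r_A$ and $\tilde r_A$ are holomorphic and bounded by $CM|A|$ on a fixed polydisc.

Fix a small $\xi_0>0$. Choose an even Schwartz probability density $\kk$ that is positive on $[-1,1]$ and whose Fourier transform $\hat\kk$ is supported in $[-\xi_0,\xi_0]$. Define
$$\Gamma_A(\xi,T)=\sum_{n\ge0}\int e^{i\xi\Sigma_n}\,\kk(T-\ell_n)\,(\one_A\circ f^n)\,\zeta .$$
The series converges absolutely, because $\ell_{n+1}-\ell_n\ge\log\lambda$.

\begin{lemma}\label{renewal}
For $|\xi|\le\xi_0$ and $T\ge1$,
$$\Gamma_A(\xi,T)=r_A(i\xi)e^{Tw_0(i\xi)}+O\big(M|A|(\xi^2e^{-\gamma T\xi^2}+T^{-3})\big).$$
\end{lemma}

\begin{proof}
If $\operatorname{Re}w=\epsilon>0$, the $L^1$ norm of $\PF_{i\xi,w}$ is at most $\lambda^{-\epsilon}$. So $\psi_{i\xi,w}=\sum_n\PF_{i\xi,w}^n\zeta$. By Fourier inversion and dominated convergence,
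$$\Gamma_A(\xi,T)=\lim_{\epsilon\to0^+}\frac1{2\pi}\int\hat\kk(\eta)e^{i\eta T}\Big(\int_A\psi_{i\xi,\epsilon+i\eta}\Big)d\eta .$$
Insert Eq. \eqref{pole}. Three integrations by parts show that $\tilde r_A$ contributes $O(M|A|T^{-3})$. The pole contributes
$$r_A(i\xi)\int_{-\infty}^Te^{(T-r)w_0(i\xi)}\,\kk(r)\,dr.$$
For $|r|\le T/2$ we have $|e^{(T-r)w_0}-e^{Tw_0}|\le C|r|\xi^2e^{-\gamma T\xi^2}$. The range $|r|>T/2$ has $\kk$-mass $O(T^{-3})$.
\end{proof}

Put $\mathcal D(x,T)=T^{-1/2}\Phi'(x/\sqrt{V_T})+T^{-1}$.

\begin{lemma}\label{local}
For $x\in\mathbb R$, $r\ge1$ and large $T$,
$$\sum_{n\ge0}\PP\big(|\Sigma_n-x|\le r,\ |\ell_n-T|\le r,\ f^n\in A\big)\le Cr^3M|A|\,\mathcal D(x,T).$$
\end{lemma}

\begin{proof}
For $r=1$, bound the first two indicators by multiples of $\kk$. The sum is then at most $C\int\hat\kk(\xi)e^{-i\xi x}\Gamma_A(\xi,T)\,d\xi$. By Lemma \ref{renewal} and Eq. \eqref{w0}, for $|\xi|\le\xi_0$,
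$$\hat\kk(\xi)\Gamma_A(\xi,T)=r_A(0)e^{-V_T\xi^2/2}+O\Big(M|A|\big((|\xi|+T|\xi|^3)e^{-\gamma T\xi^2}+T^{-3}\big)\Big).$$
Integration gives the bound.

For $r\le T/2$, cover the square by $Cr^2$ unit squares. Their centres satisfy $\mathcal D(x',T')\le\mathcal D(x,T)+Cr/T\le Cr\mathcal D(x,T)$. For $r>T/2$ there are at most $Cr\le Cr^3/T^2$ nonzero terms, and each is at most $CM|A|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stopped}]
Write $V=V_T$ and $x=y\sqrt V$. Let $U,U'$ have density $\kk$ and be independent of each other and of the initial point. Put $\tilde Y=Y_{T-U}+U'$, where $Y_r=0$ for $r<0$. Since $N_r=n$ exactly when $\ell_n\le r<\ell_n+\ell\circ f^n$,
$$\mathbb E\big(e^{i\xi Y_{T-U}};\,U\le T\big)=\int_0^{\log\Lambda}\Gamma_{\{\ell>r\}}(\xi,T-r)\,dr .$$
Also $\int_0^{\log\Lambda}\mu(\ell>r)\,dr=\chi$, and the event $U>T$ has probability $O(T^{-3})$. So Lemma \ref{renewal} and Eq. \eqref{w0} give a number $\alpha=O(M)$ such that
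$$\mathbb Ee^{i\xi\tilde Y}=e^{-V\xi^2/2}\Big(1+\alpha i\xi+\beta_s\frac{V^{3/2}}{\sqrt T}(i\xi)^3\Big)+\operatorname{Err}(\xi),$$
$$|\operatorname{Err}(\xi)|\le CM\big((\xi^2+T\xi^4+T^2\xi^6)e^{-\gamma T\xi^2}+T^{-3}\one_{|\xi|\le\xi_0}\big).$$
This holds for all real $\xi$, since the left side vanishes for $|\xi|>\xi_0$.

For $|\xi|\le T^{-2}$ we use instead $|\operatorname{Err}(\xi)|\le CMT|\xi|$, which follows from $\mathbb E|\tilde Y|\le CT$. Thus $\int|\operatorname{Err}(\xi)/\xi|\,d\xi\le CM/T$, and Fourier inversion yields
$$\PP(\tilde Y\le x)=\Phi(y)-\Phi'(y)\Big(\frac\alpha{\sqrt V}+\beta_s\frac{y^2-1}{\sqrt T}\Big)+O\Big(\frac MT\Big).$$

It remains to replace $\tilde Y$ by $Y_T\pm K\E_T$, at a cost of $O(M\mathcal D(x,T))$. Lemma \ref{local} with $A=[0,1]$ gives $\PP(|Y_T-x|\le r)\le Cr^3M\mathcal D(x,T)$ for $r\geq1$. Since $|\tilde Y-Y_T|\le C(1+|U|)+|U'|$, conditioning on $U,U'$ gives
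$$|\PP(\tilde Y\le x)-\PP(Y_T\le x)|\le CM\mathcal D(x,T).$$

Finally let $A_d=\{e_d>\lambda^{-d/2}\}$. By Eq. \eqref{ed}, $|A_d|\le Cd\lambda^{-d/2}$. If no $d\le N_T$ has $f^{N_T-d}\in A_d$, then $\E_T\le C$. Otherwise $\E_T\le Cd^2$ for the largest such $d$. In that case $|Y_T-x|\le K\E_T$ implies, for $n=N_T-d$, that
$$|\Sigma_n-x|\le Cd^2,\qquad|\ell_n-T|\le Cd^2,\qquad f^n\in A_d.$$
By Lemma \ref{local},
$$\PP(|Y_T-x|\le K\E_T)\le CM\mathcal D(x,T)\Big(1+\sum_{d\ge1}d^7\lambda^{-d/2}\Big)\le CM\mathcal D(x,T).\qedhere$$
\end{proof}

\section{The rate is optimal and stability is needed}

\begin{proof}[Proof of Corollary \ref{sharp}]
If $\beta(\phi)\ne0$, use Eq. \eqref{edge} at a point $y$ with $|\beta(\phi)|y^2\ge C+2$. It gives $|F_h(y)-\Phi(y)|\ge\Phi'(y)/\sqrt T$ for small $h$. Openness is clear from Eqs. \eqref{cumulants} and \eqref{beta}.

For density, fix an admissible $\phi$. Let $0\le\psi\le1$ be smooth, with $\|\psi\|=2$, equal to $1$ on $[c-\delta,c+\delta]$ and supported in $[c-2\delta,c+2\delta]$. Let $n$ be the least integer with $\theta^n\le\delta$. By Eqs. \eqref{Gn} and \eqref{LY},
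$$H=\sum_{i=1}^n\PF^i+H',\qquad\|H'\eta\|\le C(n|\eta|_1+\delta\|\eta\|).$$
Expand Eq. \eqref{cumulants} for $\phi+r\psi$ in powers of $r$. Each term contains $H$ at most twice, so all the coefficients of positive powers of $r$ are $O(\delta n^2)$. Therefore, as $\delta\to0$, uniformly in $t$ and $0\le r\le\delta^{-2/5}$, the quantities $\sigma^2$ and $\tau$ change by $o(1)$, and
$$\kappa(\phi+r\psi)=\kappa(\phi)+r^3\kappa(\psi)+o(1).$$

In $\kappa(\psi)$, write $\bar\psi=\psi-O(\delta)$ and split $H$ as above. The terms that involve only $\psi$ and powers of $\PF$ are nonnegative. Every other term is $O(\delta^2n^3)$. So $\kappa(\psi)\ge\int\psi^3d\mu_t-O(\delta^2n^3)$. Also
$$\lim_{\delta\to0}\frac{\mu_t([c-\delta,c+\delta])}\delta=\rho_t(c-)+\rho_t(c+)\ge S_t\ge C^{-1}.$$
By Fatou's lemma, $\beta(\phi+\delta^{-2/5}\psi)\to+\infty$.

Fix a small $\delta$. On $[0,\delta^{-2/5}]$ the variance stays bounded below, so $r\mapsto\beta(\phi+r\psi)$ is real analytic there. It is not identically zero. Hence it is nonzero for arbitrarily small $r$.
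\end{proof}

\begin{remark}
Take $f_t(x)=t\min\{x,1-x\}$ and $\phi(x)=\cos\pi x$. At $t=2$ we have $J=1/2$, $\PF\phi=0$ and $\PF(\cos2\pi x)=\phi$. So $\sigma^2=1/2$, $\tau=0$ and $\kappa=3/4$. By continuity, $\beta(\phi)>0$ for the family $t\in[2-\epsilon,2]$.
\end{remark}

The next example is modelled on the W-shaped maps of Keller \cite{Ke} and Eslami and Misiurewicz \cite{EM}.

\begin{proof}[Proof of Theorem \ref{slow}]
Let $c=1/2$ and $\lambda_0=2^{1/3}$. Choose $f_0$, smooth on each side of $c$, with the orbit $\frac12\mapsto\frac45\mapsto\frac3{10}\mapsto\frac12$, with $|Df_0|\ge\lambda_0$, and with $|Df_0|=\lambda_0$ near this orbit. This is possible because the four average slopes are at least $3/2$. Let $\psi$ be a smooth bump function, equal to $1$ near $c$ and supported close to $c$. Put
$$f_{t,\epsilon}(x)=f_0(x)+\lambda_0^{-2}(t-\epsilon|x-c|)\psi(x).$$
There is $\delta_0>0$ such that for small $t,\epsilon\ge0$
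\begin{equation}\label{return}
f_{t,\epsilon}^3(c+x)=c-t+(2+\epsilon)|x|\qquad(|x|\le\delta_0).
\end{equation}
Let $\phi$ be Lipschitz, equal to $|x-c|$ near $c$ and to $0$ near $\frac3{10}$ and $\frac45$. We also take $\phi=0$ near the fixed point of $f_0$ in the core, and $\phi=1$ near its orbit of period two.

Consider $f_t=f_{t,\epsilon(t)}$ for $0\le t\le t_0$, with $t_0<1$ small. Here $\epsilon(t)$ is any smooth nondecreasing function that is $C^1$-small, vanishes at $0$ and is positive elsewhere.

\emph{Mixing and variance.} The map $f_0$ is Markov and aperiodic on $[\frac3{10},\frac45]$, hence mixing. Some fixed iterate $f_0^{n_0}$ maps every subinterval of length $\delta_0/2$ onto the whole core. Let $t>0$, and let $I$ be an interval in the core of $f_t$. If $c\notin I$, then $|f_t(I)|\ge\lambda|I|$. If $c\in I$ and $|I|<\delta_0$, then $|f_t^3(I)|\ge(1+\epsilon/2)|I|$. So some iterate of $I$ has length at least $\delta_0$. After $n_0$ more steps it contains $[c,x]$ with $x$ close to $\frac45$. Its next image contains $[c,c_1]$, and the following one is the core.

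So $f_t$ is mixing, and $\mu_t$ is supported on the whole core. If $\sigma_t=0$, then by Lemma \ref{coboundary} and continuity the Birkhoff sums of $\bp_t$ would be bounded on the core. The fixed point and the orbit of period two would then give $0=\R(t)=1$. Hence $\sigma_t>0$.

\emph{Transversality.} We have $J_0=\lambda_0^{-2}$. Let $t>0$ and $r=2+\epsilon(t)$. By Eq. \eqref{return}, $c_3=c-t$ and
$$c_{3n}-c=\frac t{r-1}+r^{n-1}\,t\,\frac{r-2}{r-1}$$
for $n\ge2$, up to the first $n$ for which this exceeds $\delta_0/2$. For that $n$, the last term is at least $\delta_0/4$, and its logarithmic derivative in $t$ is at least $1/t$. So $c_{3n}'\ge\delta_0/(4t)-C$. On the other hand, Eqs. \eqref{J} and \eqref{deriv} give $|Df_t^{3n-1}(c_1)J_t-c'_{3n}|\le C$. Thus $J_t\ne0$ if $t_0$ is small. Also $p_t\ge4$, and $\inf|Df_t|^4>2$, so $f_t$ is stable.

\emph{Slow convergence.} For $\epsilon=0$ and $t>0$, the map in Eq. \eqref{return} is a full tent map of $[c-t,c+t]$. So for the family $f_{t,0}$ the critical point is not periodic and $\R(t)=t/6$. Moreover $J_t=0$, since the derivatives $c_n'$ are bounded.

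Put $t_n=4^{-n}t_0$. Choose $h_n\in(0,t_n)$ with $\varrho(h_n)\le t_n/n$, and $y_n$ with $\Phi(-y_n)\le t_n/4$. The maps $f_{t,0}$, $t\in[t_n,3t_n]$, form a compact set of stable maps. By Lemmas \ref{complexity}, \ref{holder} and \ref{density}, near this set $\int\phi\,d\mu$ is continuous and $\sigma S/\sqrt\chi$ is bounded. The sum \eqref{J} is continuous in $(f,v)$ at maps whose critical point is not periodic. So there is $\delta_n>0$ with the following property. If $\epsilon,\epsilon'\le\delta_n$ on $[0,3t_n]$, then on $[t_n,3t_n]$
$$|\R(t)-t/6|\le\frac{h_n}{24},\qquad|\Psi(t)|\sqrt{-\log h_n}<\frac1{12y_n}.$$
In that case $|X_{h_n}|>y_n$ on $[t_n,2t_n]$. Hence $F_{h_n}(-y_n)+1-F_{h_n}(y_n)\ge t_n$, and
$$\sup_y|F_{h_n}(y)-\Phi(y)|\ge\frac{t_n}4\ge\frac n4\varrho(h_n).$$

To meet all these conditions at once, take $\epsilon(t)=\sum_{n\ge1}\epsilon_n\,\mathsf h(t-3t_{n+1})$. Here $\mathsf h(t)=e^{-1/t}$ for $t>0$, $\mathsf h(t)=0$ otherwise, and $\epsilon_n>0$ decreases fast enough.
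\end{proof}

\section{Where the function $\R$ is Lipschitz}

In this section the family is arbitrary. Let $\mathrm{Per}_p=\{t\colon p_t=p\}$. By Lemma \ref{complexity}, each stable parameter has a neighbourhood on which the maps form a uniform set. Each $t\in\mathrm{Per}_p$ has such a neighbourhood within $\mathrm{Per}_p$. We say that $t$ is a \emph{Lipschitz parameter} if $Q_h(t)=O(1)$ as $h\to0$, where we require $t+h\in\mathrm{Per}_{p_t}$ if $f_t$ is not stable.

The next proof uses the twisted cohomological equation, following Baladi and Smania \cite{BS1,BS2}. They prove differentiability when $J_t=0$ for good mixing maps.

\begin{lemma}\label{horizontal}
If $J_t=0$, then $t$ is a Lipschitz parameter.
\end{lemma}

\begin{proof}
Let $f=f_t$, $v=v_t$ and $g=f_{t+h}$. Define
$$\alpha(x)=-\sum_{0\le j<n(x)}\frac{v(f^j(x))}{Df^{j+1}(x)},\qquad n(x)=\inf\{j\ge0\colon f^j(x)=c\}.$$
This function is bounded, vanishes at $0$, $c$ and $1$, and satisfies $\alpha\circ f=Df\cdot\alpha+v$ away from $c$. Since $\alpha(c_1)=v(c)-J_t=v(c)$, the equation also holds at $c$, with either one-sided derivative.

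Fix $k$ with $\lambda^k\ge4$. On a closed interval of monotonicity of $f^k$, the equation gives $|\alpha(x)-\alpha(y)|\le\frac14|\alpha(f^k(x))-\alpha(f^k(y))|+C|x-y|$. A short interval meets at most two such intervals. So the modulus of continuity $\varpi$ of $\alpha$ satisfies $\varpi(\delta)\le\frac12\varpi(\Lambda^k\delta)+C\delta$ for small $\delta$. Hence $\alpha$ is H\"older, with some exponent $\gamma\le1$.

Put $\hat c_k=c_k+h\alpha(c_k)$. For small $h$ these points lie in $[0,1]$, because either the core lies in $(0,1)$, or $c_1=1$ and $\alpha$ vanishes on the critical orbit. For $0\le k<p_t$ we claim that
\begin{equation}\label{telescope}
\one_{[c_{k+1},g(c_k)]}=\one_{[c_{k+1},\hat c_{k+1}]}-Df(c_k)\,\PF_g\one_{[c_k,\hat c_k]}+r_k,
\end{equation}
with $|r_k|_1\le C|h|^{1+\gamma}$ and $\|r_k\|\le C$. The middle term is absent for $k=0$.

If $c$ is not between $c_k$ and $\hat c_k$, then $g(\hat c_k)=\hat c_{k+1}+O(h^2)$ and $\one_{[g(c_k),g(\hat c_k)]}=\PF_g(Dg\,\one_{[c_k,\hat c_k]})$, which gives the claim. Otherwise $|\alpha(c_k)|\le C|h|^\gamma$. Then the middle term has $L^1$ norm $O(|h|^{1+\gamma})$ and $g(c_k)=\hat c_{k+1}+O(|h|^{1+\gamma})$, so the claim holds again.

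Let $u_k=u(\one_{[c_k,\hat c_k]})$. By Eqs. \eqref{u} and \eqref{telescope}, and since $s_kDf(c_k)=s_{k-1}$, the wild part in Proposition \ref{decomposition} equals
$$\sum_{0\le k<p_t}s_ku_{k+1}-\sum_{1\le k<p_t}s_{k-1}u_k+O(h).$$
The two sums cancel, because $u_{p_t}=0$ when $p_t$ is finite.
\end{proof}

\begin{lemma}\label{degenerate}
If $\sigma_t=0$ and the critical orbit of $f_t$ is infinite, then $t$ is a Lipschitz parameter.
\end{lemma}

\begin{proof}
Let $f=f_t$ and $g=f_{t+h}$. Let $\Ss$ be the support of $\mu_f$ and $\Ss_\delta$ its $\delta$-neighbourhood. The density jumps at each of the finitely many boundary points of $\Ss$. By Lemma \ref{density}, these points are among the $c_k$. The $c_k$ are distinct and $f(\Ss)\subset\Ss$, so $c_k$ is interior to $\Ss$ for large $k$. Hence $f^n(\Ss_\delta)\subset\Ss$ for some $n$ and some $\delta>0$.

For small $h$ it follows that $g^n(\Ss_\delta)\subset\Ss_{C|h|}\subset\Ss_\delta$. So all the $g$-iterates of $\Ss$ stay within $O(h)$ of $\Ss$, and therefore so does the support of $\mu_g$.

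Let $\psi=(\PF_g-\PF_f)\rho_g$. It has zero mean, it is supported in $\Ss_\delta$, and $|\psi|_1\le C|h|$. So $\PF_f^n\psi$ is supported in $\Ss$, and by Eq. \eqref{cesaro} so is $G_f\PF_f^n\psi$. With $\Xi$ from Lemma \ref{coboundary},
$$\R(t+h)-\R(t)=\int\bp_t\,G_f\psi=\sum_{i<n}\int\bp_t\,\PF_f^i\psi-\int\Xi\,\PF_f^n\psi=O(h).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We first show that only countably many parameters have $J_t\ne0$ and a finite critical orbit. Let $J_t\ne0$. If $t\in\mathrm{Per}_p$, then $c_p'(t)\ne0$, so $t$ is isolated in $\mathrm{Per}_p$. If $p_t=\infty$, then all the $c_n$ are differentiable at $t$ and $|c_n'(t)|\to\infty$. So $t$ is not an accumulation point of any set $\{c_j=c_{j+p}\}$, since that would force $c_{j+ip}'(t)=c_j'(t)$ for every $i$.

\emph{Proof of A.} Let $t\in\Omega$ have $p_t=\infty$. Then $J$ is continuous at $t$. By Lemmas \ref{complexity} and \ref{holder}, the hypotheses of Theorem \ref{main} hold on a neighbourhood of $t$. The union of these neighbourhoods is an open subset of $\Omega$ that misses only countably many points of $\Omega$. Theorem \ref{main} gives the limit when $E$ is a compact interval in this union. Any measurable $E\subset\Omega$ can be approximated in measure by finite unions of such intervals, so the limit holds for $E$.

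Every measurable $E$ satisfies $m(E\setminus(E-h))\to0$. So if $\R$ is Lipschitz on $E$, then $Q_h/\sqrt T\to0$ in measure on $E$. For $E\subset\Omega$ this forces $m(E)=0$.

\emph{Proof of B.} Since $S_t>0$, each $t\notin\Omega$ has $J_t=0$ or $\sigma_t=0$. By the first paragraph and Lemmas \ref{horizontal} and \ref{degenerate}, all but countably many of them are Lipschitz parameters. Let $D$ be either the set of stable parameters or one of the sets $\mathrm{Per}_p$. By Lemma \ref{holder}, $\R$ is continuous on $D$. The countably many sets
$$\{t\in D\colon|\R(s)-\R(t)|\le n|s-t|\text{ for all }s\in D\}$$
are therefore measurable. The function $\R$ is Lipschitz on each of them, and they cover the Lipschitz parameters because $\R$ is bounded. The differentiability statement is Stepanov's theorem, which says that a function is differentiable at almost every point where its difference quotients are bounded.

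By B, $Q_h/\sqrt T\to0$ in measure outside $\Omega$. On $\Omega$, apply A to sets on which $\Psi$ is nearly constant. This gives the last assertion.
\end{proof}

\begin{remark}
Equation \eqref{edge} identifies the term of order $T^{-1/2}$ only up to a bounded multiple of $\Phi'(y)$. We do not claim a full first order Edgeworth expansion. Nor do we give a rate in Theorem \ref{general}; by Theorem \ref{slow}, there is none in that generality.
\end{remark}

\end{document}
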